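# An ω-REA set of minimal arithmetic degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ω-REA set of minimal arithmetic degree, confirming a conjecture of Gerdes. The construction is uniform: a single ω-REA operator sends every set to a minimal cover of it in the arithmetic degrees. It follows that the ω-REA arithmetic degrees are neither downward dense nor upward dense, and that every arithmetic degree at or above that of $0^{(\omega)}$ is a minimal cover.

## 1. Introduction

Write $X\le_a Y$ if $X\le_T Y^{(n)}$ for some $n$. An *ω-REA operator* (Jockusch and Shore [4]) is a map $Z\mapsto\bigoplus_n X_n$, where
$$X_0=Z,\qquad X_{n+1}=X_n\oplus W_{f(n)}^{X_n}$$
for a fixed computable function $f$. The values of these operators at $\emptyset$ are the *ω-REA sets*. Gerdes [1] showed that a noncomputable ω-REA set can form a minimal pair with $0'$ in the Turing degrees.

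In the arithmetic degrees, the ω-REA sets play the role that the c.e. sets play in the Turing degrees. Harrington solved the analogue of Post's problem by constructing arithmetically incomparable ω-REA sets (see [3, 8]). M. F. Simpson [8] showed that every ω-jump class contains an ω-REA set, and that some minimal pair of ω-REA arithmetic degrees joins to $0^{(\omega)}$.

Minimal arithmetic degrees exist (Sacks [7]), while no c.e. set has minimal Turing degree. Whether an ω-REA set can have minimal arithmetic degree has remained open. The best previous result is due to Gerdes [2], who found a set of minimal arithmetic degree in the strictly larger class of $\Pi^0_2$ singletons. He conjectured that an ω-REA example exists. We prove this in a uniform form.

**Theorem 1.** There is an ω-REA operator $J$ such that, for every set $Z$:

1. $Z<_a J(Z)$ and $J(Z)^{(\omega)}\equiv_T Z^{(\omega)}$;
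2. if $B\le_a J(Z)$, then $B\le_a Z$ or $J(Z)\le_a B\oplus Z$.

**Corollary 2.**

1. There is an ω-REA set of minimal arithmetic degree.
2. There is an ω-REA set $A<_a0^{(\omega)}$ such that no set $B$ satisfies $A<_aB<_a0^{(\omega)}$.
3. The arithmetic degree of every set $C\ge_a 0^{(\omega)}$ is a minimal cover in the arithmetic degrees.

*Proof.* For (1), take $J(\emptyset)$. The other parts use two inversion theorems, both valid for every ω-REA operator $J$. By Simpson [8] (see also [3, §1]), there is an ω-REA set $A$ with $J(A)\equiv_T0^{(\omega)}$. This gives (2). By Jockusch and Shore [4], every set Turing above $0^{(\omega)}$ is Turing equivalent to $J(A)$ for some $A$. Applied to $C\oplus0^{(\omega)}$, this gives (3). ∎

Thus the analogue of the Sacks density theorem fails at both ends of the ω-REA arithmetic degrees.

### Outline

The proof of Theorem 1 is self-contained. Section 2 presents ω-REA sets as unique paths $F$ through computable trees that carry true-stage relations.

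Section 3 shows that such a tree can be built by a player who is told $\Sigma_k$ facts about the *finished* construction. An announcement is guaranteed to be true if the node at which it was made ends up on $F$. The player can therefore rely on an announcement that nodes of some kind will keep appearing: if he waited forever for one, the announcement would be true.

Section 4 uses this to treat one reduction $B=\Phi^F$, without splitting trees. There are two cases. In the first, some function arithmetic in $B$ takes unbounded values at the available nodes, and the player makes it grow fast enough to define $F$. In the second, the player can always abandon a branch without giving up any of the current approximation to $B$, and this makes $B$ arithmetic. Section 5 combines all the reductions by the recursion theorem.

The true-stage relations follow Montalbán [5], and the game is in the spirit of his metatheorem [6]. The method of controlling jumps and the final use of the recursion theorem come from Harrington's pulldown method [3]. The device of restoring an earlier computation by acting at a lower level appears in Gerdes [1].

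**Conventions.** A computation that converges within $s$ steps has input, output and queries below $s$. A computation diverges if it queries a finite oracle outside its domain. Codes of tuples are at least as large as their entries. All indices that we compute are independent of the oracle $Z$.

## 2. Systems

Suppose each number $t\ge1$ is given a *parent* $p(t)<t$ and a *level* $n(t)\ge1$. We call natural numbers *stages*. Let $\preceq$ be the tree order generated by $p$, with root $0$, and let $d(t)$ be the depth of $t$. For $m\ge0$ and $t\ge 1$ put
$$p_m(t)=\begin{cases}p(t)&\text{if } n(t)\le m,\\ t-1&\text{otherwise.}\end{cases}$$
Write $s\le_mt$ if $s$ is obtained from $t$ by applying $p_m$ zero or more times. Each $\le_m$ is a tree order, and $\le_0$ is the usual order.

The pair $(p,n)$ is a **system** if, for all $t\ge1$,
$$p(t)\le_{n(t)}t-1\qquad\text{and}\qquad n(t)\le d(t).$$

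Think of the $\le_m$-predecessors of the current stage as a stack. Stage $t$ cuts the stacks of levels $m\ge n(t)$ back to their state at $p(t)$, leaves the lower stacks alone, and then pushes $t$ onto every stack.

**Lemma 3.** In any system:

(a) $s\preceq t$ implies $s\le_{m+1}t$, which implies $s\le_mt$.

(b) If $r\le s\le_mt$ and $r\le_{m+1}t$, then $r\le_{m+1}s$.

(c) If $s\le_mt$, and $m\ge d(t)$ or $m\ge d(s)$, then $s\preceq t$.

*Proof.* We have $p_{m+1}(t)\le_{m+1}p_m(t)$. Indeed, the two stages are equal unless $n(t)=m+1$, and then this is the first system condition. Consequently $r<_{m+1}t$ implies $r\le_{m+1}p_m(t)$. Part (b) and the second implication in (a) follow by induction on $t$. The first implication in (a) follows from the second, since $\le_m$ and $\preceq$ agree on $[0,t]$ for large $m$.

For (c), suppose first that $m\ge d(t)$. Every nonzero $t'\preceq t$ has $n(t')\le d(t')\le m$, so $p_m(t')=p(t')$. Hence $s\preceq t$.

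Now suppose $m\ge d(s)$, and use induction on $t>s$. By induction $s\preceq p_m(t)$, so we may assume that $n:=n(t)>m$ and $s\preceq t-1$. Both $s$ and $p(t)$ are $\le_nt-1$, so they are $\le_n$-comparable. If $p(t)<_ns$, the first case gives $p(t)\prec s$, whence $n\le d(t)\le d(s)\le m$, a contradiction. Thus $s\le_np(t)$. Then $s\le_mp(t)$, and $s\preceq p(t)$ by induction. ∎

A **path** is an infinite downward closed $\preceq$-chain. Given a path $F$, put
$$C_m=\{s: s\le_mt\text{ for some }t\in F\}.$$
This is a downward closed $\le_m$-chain, and $\omega=C_0\supseteq C_1\supseteq\dots\supseteq F$.

For any stage $t$, let $F[t]$ and $C_m[t]$ be the characteristic strings, of length $t+1$, of $\{s:s\preceq t\}$ and $\{s:s\le_mt\}$. These depend only on the system up to $t$. If $t\in F$ then $F[t]$ is an initial segment of $F$. If $t\in C_m$ then $C_m[t]$ is an initial segment of $C_m$.

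A total function $g$ is a **bound** for $F$ if, for each $w\in F$, the child of $w$ in $F$ is at most $g(w)$.

**Lemma 4.** Suppose a $Z$-computable system has a path $F$.

(a) The path is unique, and $F\oplus Z\equiv_TZ\oplus\bigoplus_mC_m$.

(b) The complement of $C_{m+1}$ is c.e. in $C_m\oplus Z$, uniformly in $m$ and an index of the system. In particular, $C_m\le_a Z$.

(c) $C_m\le_TC_N\oplus Z$ whenever $m\le N$.

(d) $F\le_Tg\oplus Z$ for every bound $g$ for $F$.

*Proof.* We have
$$C_{m+1}=\{s\in C_m: s\le_{m+1}t\text{ for all }t\in C_m\text{ with }t\ge s\}.$$
The inclusion $\subseteq$ follows from Lemma 3(b), and $\supseteq$ follows from $F\subseteq C_m$. This proves (b) and shows that the sets $C_m$ do not depend on the choice of path.

By Lemma 3(c), $F=\{s:s\in C_{d(s)}\}$. Also, any infinite subset of $C_m$ computes $C_m$ from $Z$, uniformly. These two facts give (a) and (c).

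For (d), consider the stages $t$ such that $s\le g(p(s))$ for all nonzero $s\preceq t$. They form a tree with a unique path, whose finite levels are computable from $g\oplus Z$. By König's lemma that path is computable from $g\oplus Z$. ∎

## 3. Building a system while controlling its jumps

Fix $k\ge0$. A **$k$-move** at a stage $u$ is a pair $(s,n)$ with
$$s\le_nu\qquad\text{and}\qquad k<n\le d(s)+1.$$
A stage $u'$ **answers** this move if

* $u<_{n-1}u'$, and
* $s$ is the largest $x\le u$ such that $x\preceq u'$.

In particular $s\prec u'$. Every $\preceq$-extension of an answer is again an answer. If $d(u)\ge k$, the move $(u,k+1)$ is called a **pass**.

A **$k$-play** in a system $\mathcal X$ is a sequence $(u_i,\gamma_i)_{i\in\omega}$ of stages $u_0<u_1<\cdots$ of depth at least $k$, called *positions*, and strings $\gamma_i\in2^i$, called *labels*. The *history* at step $i$ consists of the first $i+1$ pairs together with $\mathcal X$ up to stage $u_i$.

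A **strategy** is a total function $S$ on histories. An output that is not a $k$-move at the last position is read as a pass. The play *follows* $S$ if each $u_{i+1}$ answers the move that $S$ makes on the history at step $i$.

Code $\mathcal X$ as the set of triples $\langle t,p(t),n(t)\rangle$. When $\mathcal X$ has a path $F$, put
$$D=F\oplus\mathcal X\oplus Z.$$
A $k$-play is **sound** if the following hold whenever $\mathcal X$ has a path $F$ containing infinitely many positions:

(i) if $u_i\in F$, then $\gamma_i$ is an initial segment of $D^{(k)}$;

(ii) $(C_N\oplus Z^{(j)})'\le_TC_{N+1}\oplus Z^{(j+1)}$ for all $j<k$ and $N\ge k$.

**Proposition 5.** Let $k\ge1$. From an index of a partial $Z^{(k)}$-computable function $S$, one can compute an index of a total $Z$-computable system $\mathcal X$ and an index of a partial $Z^{(k)}$-computable sequence. If $S$ is total, this sequence is a sound $k$-play in $\mathcal X$ that follows $S$.

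*Proof.* We use induction, starting from the case $k=0$ with $S$ total. In that case let $u_i=i$, let $\gamma_i$ be the first $i$ bits of $F[i]\oplus\mathcal X\oplus Z$, and let $(p(i+1),n(i+1))$ be the move made by $S$ at step $i$. This defines a system and a sound $0$-play following $S$.

Assume the result at level $k$ for total strategies, and let $S$ be partial $Z^{(k+1)}$-computable. Let $S_i$ be its stage-$i$ approximation, computed from $Z^{(k)}$, with divergent or illegal outputs read as passes. Thus $S_i$ always returns a $(k+1)$-move, and $S_i\to S$ pointwise if $S$ is total.

We describe a total $Z^{(k)}$-computable strategy $S^-$ for $k$-plays. The induction hypothesis, applied to $S^-$, provides $\mathcal X$ and a sound $k$-play.

*The strategy $S^-$.* It passes once, calls the answer $v_0$, and then works in rounds. It maintains a list of entries
$$(v_0,\delta_0),\dots,(v_h,\delta_h),\qquad \delta_t\in2^t.$$
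Each entry also carries a finite set of *marked* pairs, empty when the entry is created. At the start of each round, $v_h$ is the current position, and for each $t<h$ the stage $v_{t+1}$ answers a recorded $(k+1)$-move $\mu_t$ at $v_t$. In particular $v_t\le_{k+1}v_h$. Let $\eta_t$ be the history formed from entries $0,\dots,t$.

In round $i$, let $u=v_h$ and let $\gamma$ be its label in the $k$-play. Take the least $t\le h$ to which one of the following cases applies. Delete all entries after $t$, and act on the first applicable case.

**(A)** *We have $v_t\preceq u$, and for some $e<t$ with $\delta_t(e)=0$, the computation $\Phi_e^\gamma(e)$ converges within $u$ steps.*

Set $\delta_t(e)=1$. Pass, and replace $v_t$ by the answer.

**(B)** *For some $\langle e,N\rangle<t$ not marked in entry $t$, we have $k\le N\le d(v_t)$ and $v_t\le_{N+1}u$, and $\Phi_e^{C_N[u]\oplus Z^{(k)}}(e)$ converges within $u$ steps.*

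Mark $\langle e,N\rangle$. Play $(v_t,N+1)$, and replace $v_t$ by the answer.

**(C)** *Either $t=h$ or $\mu_t\ne S_i(\eta_t)$.*

Set $\mu_t=S_i(\eta_t)$. Play $(v_t,k+1)$, and then play $\mu_t$. Create entry $t+1$, with $v_{t+1}$ the answer to the second move and $\delta_{t+1}$ the string of $t+1$ zeros.

All these moves are legal. In (A) and (B) the new $v_t$ is a $\preceq$-extension of the old one, so it still answers $\mu_{t-1}$. In (C) the answer to the first move is a $\preceq$-extension of $v_t$. Hence $\mu_t$ is legal there, and $v_{t+1}$ answers $\mu_t$ at $v_t$. So the list keeps its stated properties.

*The limit play.* Suppose $S$ is total. Entry $0$ never changes. Once entries $0,\dots,t$ are final, (C) is acted on for $t$ only finitely often, leaving $\mu_t=S(\eta_t)$. After that, entry $t+1$ is never deleted and changes at most $2(t+1)$ times. The final entries therefore form a $(k+1)$-play following $S$. By the limit lemma, this play is uniformly computable in $Z^{(k+1)}$. From now on $v_t$, $\delta_t$ and the marks have their final values.

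*Soundness.* Suppose infinitely many $v_t$ lie on a path $F$. They are positions of the $k$-play, so (i) and (ii) hold for that play. Each $v_{t'}$ is the current position at the start of some round. In that round no case applies to any $t<t'$, since entry $t'$ is never deleted.

For (i), let $v_t\in F$ and $e<t$. If $\delta_t(e)=1$, then (A) saw a convergent computation at some $u\preceq v_t$. The label of $u$ is correct, so $e\in D^{(k+1)}$. Conversely, suppose $e\in D^{(k+1)}$ and $\delta_t(e)=0$. Then (A) applies to $t$ in the round starting at any sufficiently large $v_{t'}\in F$, which is impossible.

For (ii), only $j=k$ is new. Fix $N\ge k+1$. Given $e$, use $C_{N+1}\oplus Z^{(k+1)}$ to find $t>\langle e,N\rangle$ with $v_t\in C_{N+1}$ and $d(v_t)\ge N$. We claim that
$$e\in(C_N\oplus Z^{(k)})'\iff\langle e,N\rangle\text{ is marked in entry }t.$$
If the pair was marked at position $u$, then $u\le_Nv_t$. Hence $u\in C_N$, and the computation seen at $u$ is correct. If the true computation converges and the pair is unmarked, then (B) applies to $t$ in the round starting at any sufficiently large $v_{t'}\in F$, because $v_t\le_{N+1}v_{t'}$. This again is impossible. ∎

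## 4. Treating one functional

**Proposition 6.** There is a number $k$ with the following property. From a Turing functional $\Phi$ and an index $y$, one can compute indices of a total $Z$-computable system $\mathcal X$, a partial $Z^{(k)}$-computable function $\rho$, and a Turing functional $\Theta$. If $y$ defines a total $Z^{(k)}$-computable system $\mathcal Y$, then:

(a) $\rho$ is total, $\rho(0)\ne0$, and $s\prec t$ in $\mathcal Y$ implies $\rho(s)\prec\rho(t)$ in $\mathcal X$.

If in addition $\mathcal Y$ has a path $G$, then $\mathcal X$ has a path $F$, and:

(b) $\Theta^{G\oplus Z^{(k)}}=(F\oplus Z)^{(k)}$ and $G\le_TF\oplus Z^{(k)}$;

(c) $F\not\le_TZ$;

(d) if $\Phi^{F\oplus Z}$ is a set $B$, then $B\le_TZ^{(k)}$ or $F\le_aB\oplus Z$.

The proof occupies this section. We describe a $Z^{(k)}$-computable strategy, which is total whenever $\mathcal Y$ is a total system. Proposition 5 then supplies $\mathcal X$ in all cases, and a sound play when $\mathcal Y$ is a total system. We assume the latter from now on. The letters $b,s,t$ denote stages of $\mathcal Y$, while $F$ and $C_m$ always refer to $\mathcal X$.

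### 4.1. Preliminaries

**Padding.** We may assume that $\mathcal Y$ satisfies:

**(P)** If $s$ has a child, then $s+1$ is a child of $s$.

To arrange this, replace $(p,n)$ by $(p^*,n^*)$, where
$$p^*(2t)=2p(t),\quad n^*(2t)=n(t),\quad p^*(2t+1)=2t,\quad n^*(2t+1)=1.$$
The map $t\mapsto2t$ preserves depth and all the orders $\le_m$, and the odd stages are leaves. So the result is a system satisfying (P), whose path, if there is one, is the image of the original path.

**Forcing and the choice of $k$.** The strategy will ask about finitely many arithmetic formulas in $D=F\oplus\mathcal X\oplus Z$ with number parameters. They are:

* the statement that $\Phi^{F\oplus Z}$ is a set;
* the statements (H) and (U) below, and their subformulas;
* the equation in (K4) below.

The sets $C_m$ are uniformly computable from $D$, and the complexity of these formulas does not depend on $k$. Fix $k\ge2$ so that each is $\Sigma_k$ or $\Pi_k$ in $D$. The truth of each instance is then recorded in a bit of $D^{(k)}$ whose location we can compute. A position **forces** a statement if its label contains the relevant bit and that bit says the statement is true.

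**Waiting.** To *wait* for an event is to pass until it is observed. At each position $u$, searches and computations are cut off after $u$ steps, so waiting does not affect the totality of the strategy. We prove that waits end using the following consequence of soundness.

> **Waiting principle.** Suppose the strategy passes forever from a position $u$ on. Then $u$ and all later positions lie on a path $F$. Hence (ii) holds, every statement forced at a position $\preceq u$ is true, and every true statement on our list is forced at all sufficiently late positions.

### 4.2. The opening

The strategy first passes until its label decides the following statement.

**(H)** For some $N$, the path $F$ has a bound computable in $C_N\oplus Z''$.

If (H) is forced, the strategy proceeds as follows. It waits for a position $w$ and numbers $e,N$, with $k\le N\le d(w)$, such that $w$ forces "$\Phi_e^{C_N\oplus Z''}$ is a bound for $F$". It then waits for a position $u$ such that $\Phi_e^{C_N[u]\oplus Z''}(w)$ converges within $u$ steps. Both waits end, by the waiting principle and Lemma 4(c). Finally it plays $(w,N+1)$ and passes forever.

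In this event $w\in F$ and $u\in C_N$. So the observed computation is correct, and its value is below $u$. But the child of $w$ in $F$ exceeds $u$, contradicting the statement forced at $w$. Therefore this event does not occur, and **the negation of (H) is forced**.

Next the strategy passes until its label decides whether $\Phi^{F\oplus Z}$ is a set. If the answer is no, it replaces $\Phi$ by the constant zero functional; part (d) will then be vacuous for the original $\Phi$. Write $B=\Phi^{F\oplus Z}$.

For a stage $r$ of $\mathcal X$, let $\beta_r$ be the longest binary string of length at most $r$ whose bits are computed by $\Phi^{F[r]\oplus Z}$ within $r$ steps. Then $r\preceq r'$ implies $\beta_r\subseteq\beta_{r'}$, and $B=\bigcup_{r\in F}\beta_r$.

Given a number $a$ and a functional $\Psi$, put $\psi=\Psi^{B\oplus C_a\oplus Z'}$. Let $\psi_r(i)$ be the value of
$$\Psi^{\beta_r\oplus C_a[r]\oplus Z'}(i)$$
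if this converges within $r$ steps. Thus $\psi_r(i)<r$ when defined. For $r\in F$ the function $\psi_r$ is a restriction of $\psi$, and each value of $\psi$ appears at all sufficiently large $r\in F$.

The strategy now passes until its label decides:

**(U)** There are $a$ and $\Psi$ such that, for every $N$ and every $\sigma\in F$, there is an $i$ for which $\{\psi_r(i):\sigma\preceq r\in C_N\}$ is unbounded.

Call the position reached $o$. Every later position will be a $\preceq$-extension of $o$. So whenever infinitely many positions lie on a path, everything forced in the opening is true.

In each of the two cases below we define positions $\rho(t)\succeq o$, computably in $Z^{(k)}$, that satisfy (a). Several conclusions follow from this alone. If $\mathcal Y$ has a path $G$, the positions $\rho(t)$ for $t\in G$ lie on a path $F$. Their labels have union $D^{(k)}$, which gives $\Theta$. Taking instead the labels of all positions in $F$, we also get
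$$D^{(k)}\le_TF\oplus Z^{(k)}.\tag{1}$$
Since (H) is false, (c) holds. It remains, in each case, to construct $\rho$, prove $G\le_TF\oplus Z^{(k)}$, and prove (d).

### 4.3. Case 1: (U) is forced

We make $B$ define a bound for $G$. Wait for a position forcing that particular $a$ and $\Psi$ witness (U), and let $\rho(0)$ be this position. Put $L_t=k+d(t)+1$.

Whenever $\rho(t)$ has been defined, wait for a position $\tau_t\succeq\rho(t)$ and a number $i_t$ such that $\tau_t$ forces
$$\{\psi_r(i_t):\rho(t)\preceq r\in C_{L_t}\}\text{ is unbounded.}\tag{2}$$
This wait ends by (U) and the waiting principle. We maintain $d(\rho(t))\ge k+d(t)$ and
$$s'\le_mt\ \text{ and }\ 1\le m\le d(s')+1\quad\Longrightarrow\quad\tau_{s'}\le_{k+m}\tau_t.\tag{3}$$

Let $t\ge1$, $s=p(t)$ and $n=n(t)$. Starting at position $\tau_{t-1}$, do the following.

1. Play $(\tau_s,k+n)$, and let $u$ be the answer. This move is legal by (3) and the depth inequality.

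2. Wait for a position $u'$ and a stage $r$ such that
$$u\le_{L_s}r\le_{L_s}u',\qquad\rho(s)\preceq r,\qquad\psi_r(i_s)\ge t.$$

3. Play $(r,L_s)$, and let $\rho(t)$ be the answer. This move is legal because $d(r)\ge d(\rho(s))\ge L_s-1$.

The wait in step 2 ends. Otherwise $\tau_s\prec u\in F$, so (2) is true for $s$. It supplies $r\in C_{L_s}$ with $\rho(s)\preceq r$ and $\psi_r(i_s)>\max(t,u)$. Then $r>u$, and any position $u'\ge r$ meets the conditions.

We have $\rho(s)\prec\rho(t)$, which gives (a) and the depth inequality.

To check (3), let $s'<_mt$ with $1\le m\le d(s')+1$. If $m>d(t)$, Lemma 3(c) would give $s'\prec t$ and hence $m\le d(t)$. So $m\le d(t)$, that is, $k+m\le L_s$. Therefore $u\le_{k+m}\tau_t$. There are now two possibilities.

* If $m\ge n$, then $s'\le_ms$, so $\tau_{s'}\le_{k+m}\tau_s\prec u$.
* If $m<n$, then $s'\le_mt-1$, so $\tau_{s'}\le_{k+m}\tau_{t-1}\le_{k+n-1}u$.

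In both cases (3) follows.

Suppose $\mathcal Y$ has a path $G$. If $t$ is the child of $s$ in $G$, the stage $r$ chosen for $t$ lies on $F$, so $\psi(i_s)\ge t$. Hence the function sending $s$ to $\psi(i_s)$ when this is defined, and to $0$ otherwise, is a bound for $G$. By Lemma 4(d),
$$G\le_T(B\oplus C_a\oplus Z')'\oplus Z^{(k)}.$$
The right side is computable in $D^{(k)}$, so $G\le_TF\oplus Z^{(k)}$ by (1). The right side is also arithmetic in $B\oplus Z$, because $C_a\le_aZ$. Since $F\le_TG\oplus Z^{(k)}$, we conclude that $F\le_aB\oplus Z$.

### 4.4. Case 2: the negation of (U) is forced

We make $B$ computable in $Z^{(k)}$. The first step is to find places where the path can be changed while the approximation to $B$ is kept.

For $\ell\ge w$, say that a stage $r$ **mimics $B$ at $(w,\ell)$** if

* $r>\ell$ and $B{\upharpoonright}\ell\subseteq\beta_r$, and
* $w$ is the largest $x\le\ell$ such that $x\preceq r$.

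Put
$$M_a=\{w:\text{for every }\ell\ge w,\text{ some }r\in C_a\text{ mimics }B\text{ at }(w,\ell)\}.$$

**Lemma 7.** Suppose that $o$ and infinitely many other positions lie on a path $F$. Then for every $a\ge k$:

(a) $M_a\le_TB\oplus C_N\oplus Z''$ for some $N>a$;

(b) $M_a\cap F$ is infinite.

*Proof.* Whether some $r\in C_a$ mimics $B$ at $(w,\ell)$ is decidable from $B\oplus(C_a\oplus Z)'$. By (ii), it is decidable from $B\oplus C_{a+1}\oplus Z'$. Let $\psi(w)$ be the least $\ell\ge w$ for which there is no such $r$. Then $\psi=\Psi^{B\oplus C_{a+1}\oplus Z'}$ for some $\Psi$, and the domain of $\psi$ is the complement of $M_a$.

Apply the failure of (U) to $a+1$ and $\Psi$. There are $N$ and $\sigma\in F$ such that
$$g(w)=\max\bigl(\{0\}\cup\{\psi_r(w):\sigma\preceq r\in C_N\}\bigr)$$
is finite for every $w$. We may take $N>a$. Then $\psi(w)\le g(w)$ whenever $\psi(w)$ is defined, and by (ii),
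$$g\le_T(C_N\oplus Z')'\le_TC_{N+1}\oplus Z''.$$
To decide whether $w\in M_a$, it suffices to test those $\ell$ with $w\le\ell\le g(w)$. This proves (a).

Let $w\in F$, and let $v$ be its child in $F$. If $w\le\ell<v$, every sufficiently large $r\in F$ mimics $B$ at $(w,\ell)$. So if $w\notin M_a$, then $v\le\psi(w)\le g(w)$. If $M_a\cap F$ were finite, a finite modification of $g$ would be a bound for $F$, and (H) would hold. This proves (b). ∎

For each stage $t$ of $\mathcal Y$ we now define a position $\tau_t$, numbers $a_t<N_t$, and a functional $\Gamma_t$. We set
$$a_0=k+1,\qquad a_t=N_{p(t)}+1\quad(t\ge1),$$
so that $b'\prec b$ implies $N_{b'}<a_b$. The positions satisfy $\tau_0<\tau_1<\cdots$, and we maintain five conditions.

**(K1)** For $s\le t$, we have $\tau_s\preceq\tau_t$ if and only if $s\preceq t$.

**(K2)** If $b\prec s\le_{d(b)+1}t$, then $\tau_s\le_{N_b}\tau_t$.

**(K3)** $\beta_{\tau_0}\subseteq\beta_{\tau_1}\subseteq\dots\subseteq\beta_{\tau_t}$.

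**(K4)** $d(\tau_t)\ge a_t$, and $\tau_t$ forces $M_{a_t}=\Gamma_t^{B\oplus C_{N_t}\oplus Z''}$.

**(K5)** For each $b\prec t$ we have chosen a stage $w_{t,b}$ with $\tau_{p(t)}\preceq w_{t,b}\prec\tau_t$ and
$$\Gamma_b^{\,\beta_{\tau_t}\oplus C_{N_b}[\tau_t]\oplus Z''}(w_{t,b})=1.$$

The computation in (K5) is a finite certificate that $w_{t,b}\in M_{a_b}$. Conditions (K2) and (K3) keep it valid for as long as it may be needed, even when $\tau_t$ is no longer on the current branch.

For $t=0$, let $v=o$ and go directly to the second step below. For $t\ge1$, put $s=p(t)$, $n=n(t)$ and $\ell=\tau_{t-1}$. The current position is $\ell$.

**First step: changing the branch.** If $s=t-1$, let $v=\ell$.

Otherwise, let $s^+$ be the immediate successor of $s$ in the $\le_n$-chain below $t-1$. Since $p_n(s^+)=s$, either $p(s^+)=s$ or $s^+=s+1$. By (P), $s^+$ is a child of $s$ in both cases.

Since $n\le d(s)+1$, there is $b\preceq s$ of depth $n-1$. We have $b\prec s^+\le_nt-1$, so $b\preceq t-1$ by Lemma 3(c). Thus (K1) and (K2) give
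$$\tau_b\preceq\ell\qquad\text{and}\qquad\tau_{s^+}\le_{N_b}\ell.\tag{4}$$

Put $w=w_{s^+,b}$ and $a=a_b$. Wait for a position $u$ and a stage $r$ such that
$$\ell<_ar\le_au,\qquad\beta_\ell\subseteq\beta_r,\qquad w=\max\{x\le\ell:x\preceq r\}.\tag{5}$$

This wait ends. Otherwise $\ell\in F$. By (4), $\tau_b\in F$, so the equation forced at $\tau_b$ is true. Also by (4), $\tau_{s^+}\in C_{N_b}$, and by (K3), $\beta_{\tau_{s^+}}\subseteq\beta_\ell\subset B$. The computation in (K5) for $s^+$ and $b$ therefore uses correct oracle information, and so $w\in M_a$. Choose $r\in C_a$ that mimics $B$ at $(w,\ell)$. Since $\beta_\ell$ has length at most $\ell$, this $r$ and any position $u\ge r$ satisfy (5).

When the wait ends, play $(r,a)$ and let $v$ be the answer. The move is legal because $a>k$ and $\tau_b\preceq\tau_s\preceq w\preceq r$, so that $d(r)\ge a$.

In either case we have reached a position $v$ with $\tau_s\preceq v$ and $\beta_\ell\subseteq\beta_v$.

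**Second step: preparing certificates.** Wait for a position $\tau_t\succ v$, together with $N_t>a_t$, $\Gamma_t$ and stages $w_{t,b'}$ for $b'\prec t$, that satisfy (K4) and (K5).

This wait also ends. Otherwise $v\in F$, and Lemma 7 applies. Part (a) gives $N_t$ and $\Gamma_t$ for which the equation in (K4) is true, and hence eventually forced. For each $b'\prec t$ we have $\tau_{b'}\preceq v$, so the equation forced at $\tau_{b'}$ is true. Part (b) gives $w_{t,b'}\in M_{a_{b'}}\cap F$ above $v$. The corresponding computations in (K5) are visible at all sufficiently late positions.

**Verification of (K1)–(K3).** These are trivial for $t=0$, so let $t\ge1$. Condition (K3) holds because $\beta_\ell\subseteq\beta_v\subseteq\beta_{\tau_t}$.

Condition (K1) is immediate if $s=t-1$. Otherwise, by (5), an earlier $\tau_{s'}$ is $\preceq\tau_t$ exactly when it is $\preceq w$. Since $\tau_s\preceq w\prec\tau_{s^+}$ and $s^+$ is a child of $s$, this happens exactly when $s'\preceq s$.

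For (K2), let $b'\prec s'<_mt$, where $m=d(b')+1$. If $p_m(t)=s$, then $\tau_{s'}\le_{N_{b'}}\tau_s\prec\tau_t$.

Otherwise $m<n$, $s<t-1$, and $s'\le_mt-1$. By Lemma 3(c), $b'\preceq t-1$. The stage $b$ from the first step also satisfies $b\preceq t-1$, and it has greater depth than $b'$. So $b'\prec b$ and $N_{b'}<a_b$. Now
$$\tau_{s'}\le_{N_{b'}}\ell\le_{a_b}r\prec\tau_t,$$
which gives (K2).

**Conclusion.** Put $\rho(t)=\tau_t$. Part (a) of Proposition 6 follows from (K1). If $\mathcal Y$ has a path $G$, then (K1) gives $G=\{t:\tau_t\in F\}$, so $G\le_TF\oplus Z^{(k)}$. Infinitely many $\tau_t$ lie on $F$, so (K3) gives
$$B=\bigcup_{t\in\omega}\beta_{\tau_t}\le_TZ^{(k)}.$$
This completes the proof of Proposition 6. ∎

## 5. Proof of Theorem 1

Let $k$ be as in Proposition 6, and put $Z_i=Z^{(ki)}$. We build $Z_i$-computable systems $\mathcal X_i$ with paths $F_i$, obtaining $\mathcal X_i$ from $\mathcal X_{i+1}$ by Proposition 6. We also build functionals $\Lambda_i$ such that
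$$\Lambda_i^{F_i\oplus Z_i}=(F_0\oplus Z)^{(ki)}.\tag{6}$$

**The indices.** Given a number $x$, let $y_i$ be an index of the functional $t\mapsto\Phi_x(\langle i,t\rangle)$. Let $\Lambda_0$ be the identity functional.

Suppose $\Lambda_i$ is defined, and write $i=\langle e,m\rangle$, so that $m\le ki$. Let $\Xi_i$ be the functional that applies $\Lambda_i$, then the standard reduction of an $m$-th jump to a $ki$-th jump, and then $\Phi_e$. Apply Proposition 6 to $\Xi_i$ and $y_{i+1}$, obtaining indices for $\mathcal X_i$, $\rho_i$ and $\Theta_i$.

From an index of a reduction $V\le_TW$ one can compute an index of a reduction $V^{(k)}\le_TW^{(k)}$. Let $\Lambda_{i+1}$ apply $\Theta_i$ and then the reduction obtained in this way from $\Lambda_i$.

These operations on indices are total, computable, and independent of $Z$. So there is a computable function $h$ such that, for every oracle $O$ and every $i$, the function $t\mapsto\Phi^O_{h(x)}(\langle i,t\rangle)$ is the system $\mathcal X_i$ computed with oracle $O$. By the recursion theorem, fix $x$ with $\Phi_x^O=\Phi_{h(x)}^O$ for all $O$.

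Now fix $Z$, and run the $i$-th application of Proposition 6 with oracle $Z_i$. Every $\mathcal X_i$ is a total system, since Proposition 6 produces one from any input index. By the choice of $x$, the input to the $i$-th application is $\mathcal X_{i+1}$. Hence Proposition 6(a) holds for every $i$.

**The paths.** For $j>i$, put
$$z_{i,j}=\rho_i\circ\dots\circ\rho_{j-1}(0).$$
Since $0\prec\rho_j(0)$ and the maps preserve $\prec$, we have $z_{i,j}\prec z_{i,j+1}$. Thus every $\mathcal X_i$ has a path $F_i$, and these paths are uniformly computable in $Z^{(\omega)}$.

All parts of Proposition 6 now apply at every level. By induction, part (b) gives (6) and
$$F_i\le_TF_0\oplus Z_i.\tag{7}$$

**The operator.** Let $C_m$ be the sets associated with $\mathcal X_0$. Define
$$X_0=Z,\qquad X_{m+1}=X_m\oplus(\omega\setminus C_{m+1}),\qquad J(Z)=\bigoplus_mX_m.$$
The index of $\mathcal X_0$ does not depend on $Z$. So, by Lemma 4, $J$ is an ω-REA operator and $J(Z)\equiv_TF_0\oplus Z$.

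If $J(Z)\le_aZ$, then $F_0\le_TZ_i$ for some $i$. By (7), $F_i\le_TZ_i$, contradicting Proposition 6(c). Hence $Z<_aJ(Z)$. By (6), the finite jumps of $F_0\oplus Z$ are uniformly computable in $Z^{(\omega)}$, so $J(Z)^{(\omega)}\equiv_TZ^{(\omega)}$.

Finally, let $B\le_aJ(Z)$. Choose $i=\langle e,m\rangle$ such that $B=\Phi_e^{(F_0\oplus Z)^{(m)}}$. By (6), $B=\Xi_i^{F_i\oplus Z_i}$. Proposition 6(d) gives
$$B\le_TZ_{i+1}\qquad\text{or}\qquad F_i\le_aB\oplus Z_i.$$
In the first case $B\le_aZ$. In the second, (6) gives $J(Z)\le_TF_i\oplus Z_i\le_aB\oplus Z$. ∎
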